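\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\begin{document}

\title{Revised Three-Loop Polarization Operator Contributions to Hyperfine Splitting, with Closed Forms for the Lamb Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconsider the eight gauge invariant sets of order $\alpha^3(Z\alpha)E_F$ that contain electron polarization loops and at most one radiative photon on the electron line. Their contribution to hyperfine splitting is $+3.581\,14(7)\,\alpha^3(Z\alpha)E_F/\pi^2$. The coefficient in use since 2003 is $-1.358(1)$. Two of its entries are too large by a factor of two, three omit the electron anomalous magnetic moment, and one is too small by a factor of about six. We also obtain in closed form the contributions of three one-loop polarizations and of the product of one- and two-loop polarizations, both for hyperfine splitting and for the Lamb shift.
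\end{abstract}
\maketitle

\section{Introduction}

Nonrecoil corrections of order $\alpha^j(Z\alpha)E_F$ to hyperfine splitting arise from the exchange of two photons with momenta of the order of the electron mass $m$. They can be calculated with the external electron on the mass shell \cite{eks91,review}. Apart from diagrams with light-by-light scattering, they are all contained in the integral
\beq\label{skel}
\Delta E=\frac{8Z\alpha}{\pi n^3}E_F\int_0^\infty\frac{dk}{k^2}
\left\{\frac{{\cal F}(k)}{[1-\Pi(k)]^2}-{\cal F}(0)\right\}.
\eeq
Here $k$ is measured in units of $m$, and the Fermi energy $E_F$ includes the magnetic anomaly of the nucleus but not that of the electron. The polarization operator is $\Pi=\sum_j(\alpha/\pi)^j\Pi_j$, and ${\cal F}=1+(\alpha/\pi)f+\dots$ is the spin-dependent factor of the electron line. The subtraction of ${\cal F}(0)=1+a_e$ removes the contribution of the previous order in $Z\alpha$.

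The two-loop terms are well established \cite{eks89,eks90,mpc,kl}. At three loops Eides and Shelyuto \cite{es03} calculated numerically the eight sets with polarization loops and at most one radiative photon. We keep their numbering and write
\beq
\delta E^{(i)}_{HFS}=C_i\,\frac{\alpha^3(Z\alpha)}{\pi^2n^3}E_F,\qquad
\delta E^{(i)}_{L}=C^L_i\,\frac{\alpha^3(Z\alpha)^5}{\pi^2n^3}\left(\frac{m_r}{m}\right)^3m ,
\eeq
where $m_r$ is the reduced mass. They found $\sum C_i=-1.358(1)$, and later added some reducible diagrams \cite{es04,es07}. Recently Liu \cite{liu} completed the three-loop Lamb shift numerically, and gave all $C_i^L$ to twelve decimal places. For hyperfine splitting Ref.~\cite{liu} revises one number, $C_3$, which moves the sum to $-1.351$. As far as we know, the other seven $C_i$ have not been recalculated.

Below we recalculate these seven coefficients and find that the sum has the opposite sign. Since the normalization of the electron factor is one of the points at issue, we first derive this factor from the diagrams. We then obtain $C_1$, $C_2$, $C_1^L$ and $C_2^L$ analytically, and reduce $C_4,\dots,C_8$ to one-dimensional integrals of smooth functions. These integrals need so few input values that they were evaluated by hand, and the inputs are listed. The quoted uncertainties are estimates of interpolation errors, not rigorous bounds.

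\section{Electron Factor}\label{factor}

\subsection{One-Loop Factor with a Massive Photon}

A polarization insertion in the radiative photon is a dispersion integral over the photon mass $\lambda$, so we need the one-loop factor $f(k,\lambda)$. A different parametric representation of it was given in Ref.~\cite{eks90}.

Let $p=(1,{\bf 0})$ and $\kappa=(0,{\bf k})$, and let $e$ be a spatial unit vector orthogonal to ${\bf k}$. The Coulomb and magnetic vertices are $\hat p$ and $\hat e$. Between the electron spinors $\bar\chi$ and $\chi$ the skeleton line is
\beq
\bar\chi\,\hat p\,\frac{\hat p+\hat\kappa+1}{\kappa^2}\,\hat e\,\chi=-\frac{\bar\chi\hat\kappa\hat e\chi}{k^2}.
\eeq
Every radiative correction reduces to the same spinor structure, and $(\alpha/\pi)f$ is its ratio to the skeleton. The crossed diagrams give the same ratio. We use the Feynman gauge and subtract the self-energy and the vertices on the mass shell.

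Let $x$ be the total Feynman parameter of the electron propagators, and $y\le x$ the parameter of the propagator that carries $\kappa$. Put $\bar x=1-x$, $\bar y=1-y$, and
\beq
d=x^2+\lambda^2\bar x,\qquad w=y\bar y,\qquad \Delta=d+k^2w .
\eeq
After the shift of the loop momentum $l$ the denominator is $l^2-\Delta$. The electron momenta become $l+a$ and $l+b$, with $a=\bar xp-y\kappa$ and $b=\bar xp+\bar y\kappa$. We write $\iint$ for $\int_0^1dx\int_0^xdy$.

With $P=p+\kappa$, the subtracted self-energy is
\beq
-\frac{\alpha}{4\pi}\int_0^1dx\left[(4-2\bar x\hat P)\ln\left(1+\frac{k^2x\bar x}{d}\right)+4(\hat P-1)\frac{x(1-x^2)}{d}\right].
\eeq
To insert it in the line we multiply it by $(\hat P+1)^2/\kappa^4$ and keep the coefficient of $\hat P$. This gives
\beq\label{fS}
f_\Sigma=\int_0^1dx\left[\left(\frac{1+x}{k^2}+\frac{\bar x}{2}\right)\ln\left(1+\frac{k^2x\bar x}{d}\right)-\frac{x(1-x^2)}{d}\right].
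\eeq
The numerators of the Coulomb and magnetic vertices are $\gamma^\alpha(\hat a+1)\hat p(\hat b+1)\gamma_\alpha$ and $\gamma^\alpha(\hat b+1)\hat e(\hat a+1)\gamma_\alpha$. Inside the line they reduce to the factors
\beq
N_C=N_0+2k^2w,\qquad N_M=N_C-4x\bar x,\qquad N_0=2(2-2x-x^2),
\eeq
where $N_0$ is the numerator of the subtraction term. Hence
\beq\label{fV}
f_{C,M}=\frac14\iint\left[\frac{N_0}{d}-\frac{N_{C,M}}{\Delta}-2\ln\frac{\Delta}{d}\right].
\eeq
The numerator of the diagram with a spanning photon is $\gamma^\alpha(\hat l+\hat a+1)\hat p(\hat l+\hat b+1)\hat e(\hat l+\hat a+1)\gamma_\alpha$. After averaging over the directions of $l$ it reduces to $[2\bar y(1+a^2)+4y+(1-3y)l^2]\hat\kappa\hat e$, with $a^2=\bar x^2-k^2y^2$. Therefore
\beq\label{fB}
f_B=-\frac{k^2}{2}\iint(x-y)\left[\frac{1+y+\bar y\bar x^2-k^2y^2\bar y}{\Delta^2}-\frac{1-3y}{\Delta}\right].
\eeq
The factor is $f=f_\Sigma+f_C+f_M+f_B$. Its limits are
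\beq\label{limits}
f(0,\lambda)=\int_0^1dx\,\frac{x^2\bar x}{d},\qquad
f(\infty,\lambda)=-\frac34-\int_0^1dx\,\frac{x^3}{d}.
\eeq
The first is the anomalous magnetic moment. The $-3/4$ in the second is the familiar correction to the Bjorken sum rule.

We will use the Mellin transform of $f$. For $-1<s<0$ define ${\cal G}$ by
\beq\label{mellin}
\int_0^\infty dk^2\,(k^2)^{s-1}\,[f(k,\lambda)-f(0,\lambda)]=\frac{\pi}{\sin\pi s}\,{\cal G}(s,\lambda).
\eeq
Each term in Eqs.~(\ref{fS}), (\ref{fV}) and (\ref{fB}) gives a beta function, and
\begin{align}\label{G}
{\cal G}={}&\int_0^1dx\left[\frac{1+x}{1-s}\,d^{s-1}(x\bar x)^{1-s}+\frac{\bar x}{2s}\,d^s(x\bar x)^{-s}\right]
-\iint w^{-s}\left[\frac{1-s}{s}\,d^s+(2-3x)d^{s-1}\right]\nonumber\\
&-\frac12\iint(x-y)w^{-s-1}\Big[s(1+y+\bar y\bar x^2)d^{s-1}+\big(1+(s-2)y\big)d^s\Big].
\end{align}

\subsection{Massless Photon and Normalization}

Put $k=2\sinh\theta$ and $c=\coth\theta$. The factor $f(k)\equiv f(k,0)$ is known in closed form \cite{eks89}. In the normalization of \eq{skel} it reads
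\beq\label{f0}
f(k)=-1+\left[\frac{k^2}{4}-2-\frac{k^2}{8(1-k^2)}\right]\ln k^2
+\left[\frac{9-k^2}{2}\,c-\frac{4}{k^2c}\right]\theta+\left(\frac k8-\frac2k\right)\Phi(k),
\eeq
where
\beq\label{Phi}
\Phi(0)=0,\qquad \Phi'(k)=-\frac{\ln k^2}{1-k^2}-\frac{4\theta}{k^2c}.
\eeq
It has $f(0)=1/2$ and $f(\infty)=-5/4$, as required by \eq{limits}. It also agrees with Eq.~(78) of Ref.~\cite{mpp}. Inserted in \eq{skel}, it gives the classical correction $(\ln2-13/4)\alpha(Z\alpha)E_F$ \cite{kp}.

The function $L_{HFS}(k)$ printed in Ref.~\cite{es03} is related to \eq{f0} by
\beq\label{twice}
k^2L_{HFS}(k)=2\left[f(k)-\tfrac12\right].
\eeq
There $(\alpha/\pi)k^2L_{HFS}$ is inserted in the skeleton integral. This differs from \eq{skel} in two ways. First, it doubles the factor: at one loop it would give $2(\ln2-13/4)$. Second, it drops the anomalous moment $f(0)=1/2$.

When an exchanged photon carries a polarization insertion, the term with $f(0)$ is infrared finite and is not part of any lower-order correction. It has to be kept. The accepted two-loop result \cite{eks89,mpc} does keep it.

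\section{Corrections of Order $\alpha^3(Z\alpha)E_F$ to Hyperfine Splitting and of Order $\alpha^3(Z\alpha)^5m$ to the Lamb Shift}

We parametrize the spectral mass by
\beq
\lambda=2\cosh\varphi,\qquad u=2/\lambda,\qquad v=\tanh\varphi .
\eeq
The functions $\Pi_1$, $\Pi_1^2$ and $\Pi_2$ all have the form $k^2\int_0^\infty d\varphi\,\rho/(k^2+\lambda^2)$. Their spectral densities are \cite{ks,es03}
\begin{align}
\rho_1&=v^2\left(1-\frac{v^2}{3}\right),\qquad \rho_{11}=2\rho_1\Pi_R,\qquad
\Pi_R=-\frac59-\frac{u^2}{3}+\frac{2+u^2}{3}\,\varphi v,\\
\rho_2&=\frac{2v}{3}\left[(4-u^4)\Psi-v(2+u^2)\Lambda+\left(6-u^2-\frac78u^4\right)\varphi+\frac38v(2+3u^2)\right].
\end{align}
With $\xi=e^{-2\varphi}$, the two new functions are
\begin{align}
\Lambda&=\ln(2\cosh\varphi)+2\ln(2\sinh\varphi),\\
\Psi&={\rm Li}_2(-\xi)+2{\rm Li}_2(\xi)-\varphi\ln\left[(1+\xi)(1-\xi)^2\right].
\end{align}
They satisfy $\Psi(0)=\pi^2/4$, $\Lambda'=v+2/v$ and $\Psi'=\Lambda-\varphi\Lambda'$.

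We need the moments $M_n=\int d\varphi\,\rho\,u^n$. They are built from
\begin{align}
B_n&=\int d\varphi\,u^n=\frac12B\left(\frac n2,\frac12\right),\qquad \beta_n=\int d\varphi\,\varphi v u^n=\frac{B_n}{n},\nonumber\\
\Lambda_n&=\int d\varphi\,\Lambda u^n=B_n\left[3\ln2-\frac32\psi\left(\frac n2\right)+\frac12\psi\left(\frac{n+1}{2}\right)+\psi\left(\frac12\right)\right],\\
T_n&=\int d\varphi\,\frac{\varphi u^n}{v},\qquad T_1=\frac{\pi^2}{4},\quad T_2=\frac{\pi^2}{8},\quad T_{n+2}=T_n-\beta_n .\nonumber
\end{align}
Integration by parts gives $X_n\equiv n\int d\varphi\,\Psi vu^n=\pi^2/4+\Lambda_n-\beta_n-2T_n$. Then
\begin{align}
M_n^{(1)}={}&\frac{(n+2)B_n}{(n+1)(n+3)},\nonumber\\
M_n^{(11)}={}&-\frac{10}{9}M_n^{(1)}-\frac23M_{n+2}^{(1)}+\frac29(4\beta_n-3\beta_{n+4}-\beta_{n+6}),\label{moments}\\
\frac32M_n^{(2)}={}&\frac{4X_n}{n}-\frac{X_{n+4}}{n+4}-2\Lambda_n+\Lambda_{n+2}+\Lambda_{n+4}
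+6\beta_n-\beta_{n+2}-\frac78\beta_{n+4}\nonumber\\
&+\frac38(2B_n+B_{n+2}-3B_{n+4}).\nonumber
\end{align}
For $n=1,\dots,7$ the moments $M_n^{(2)}$ are 1.467\,007\,57, 1.012\,345\,68, 0.798\,197\,93, 0.665\,185\,19, 0.572\,572\,14, 0.503\,735\,95 and 0.450\,300\,36.

\subsection{Diagrams with Three One-Loop Polarizations}

\subsubsection{Hyperfine Splitting}

By \eq{skel}, $C_1=(32/\pi^2)\int dk\,\Pi_1^3/k^2$. In terms of $\theta$,
\beq
\Pi_1=-\frac89+\frac{c^2}{3}+\sigma\theta=\frac{k^2}{15}-\frac{k^4}{140}+\dots,\qquad
\sigma=c-\frac{c^3}{3}=\frac{4(k^2-2)}{3k^3}\sqrt{1+\frac{k^2}{4}} .
\eeq
The integrand is even in $\theta$. We extend the integral to the whole real axis, insert $e^{i\eta\theta}$ with $\eta\to+0$, and close the contour in the upper half-plane.

The poles are at $\theta=i\pi j$, $j\ge1$. Under the shift by $i\pi j$ the measure $dk$ acquires the factor $(-1)^j$, and $\Pi_1\to\Pi_1+i\pi j\sigma$. Only odd powers of $\sigma$ have residues. The factor $e^{i\eta\theta}$ turns the sums over $j$ into the Abel sums $\sum(-1)^jj=-1/4$ and $\sum(-1)^jj^3=1/8$. Thus, for $q=1,2$,
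\beq\label{res}
\int_0^\infty\frac{dk}{k^{2q}}\,\Pi_1^3=\frac{3\pi^2}{4}\,\mathop{\rm Res}_{k=0}\frac{\Pi_1^2\sigma}{k^{2q}}+\frac{\pi^4}{8}\,\mathop{\rm Res}_{k=0}\frac{\sigma^3}{k^{2q}} .
\eeq
For $q=1$ the residues are $-8/675$ and $37/512$, so that
\beq\label{C1}
C_1=\frac{37\pi^2}{128}-\frac{64}{225}=2.568\,488\dots
\eeq
The same argument gives the known integrals $\int dk\,\Pi_1/k^2=3\pi^2/64$ and $\int dk\,\Pi_1^2/k^2=3\pi^2/70$.

\subsubsection{Lamb Shift}

Here $C_1^L=-(64/\pi^2)\int dk\,\Pi_1^3/k^4$ \cite{es03}. For $q=2$ the residues in \eq{res} are $11/1575$ and $-293/73728$, and
\beq\label{C1L}
C_1^L=\frac{293\pi^2}{9216}-\frac{176}{525}=-0.021\,458\,354\,622\dots
\eeq
All twelve decimals agree with the numerical value in Ref.~\cite{liu}.

\subsection{Diagrams with Two-Loop and One-Loop Polarizations}

\subsubsection{Hyperfine Splitting}

We need $C_2=(48/\pi^2)\int dk\,\Pi_1\Pi_2/k^2$. A denominator $k^2+\lambda^2$ adds the poles $\theta=i\pi(j+\frac12)\pm\varphi$, $j\ge0$, to the contour integral above. The result is
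\beq\label{thetaR}
\int_0^\infty\frac{dk\,\theta R}{k^2+\lambda^2}=\frac{\pi\varphi}{2\lambda}\,R\Big|_{k^2=-\lambda^2,\;c=v}+\frac{\pi^2}{4}\,\mathop{\rm Res}_{k=0}\frac{R}{k^2+\lambda^2}.
\eeq
We use it for $R=\sigma$, $c$, $k^2c$ and $1/(k^2c)$. Individually divergent terms, which cancel in the sums below, are understood in analytic regularization. In particular,
\beq\label{S}
S(\lambda)\equiv\frac{16}{\pi^2}\int_0^\infty\frac{dk\,\Pi_1}{k^2+\lambda^2}=\frac{4}{\pi}\,u\,\Pi_R+u^2+\frac23u^4 .
\eeq
Since $C_2=3\int d\varphi\,\rho_2S$, we have
\beq\label{C2M}
C_2=\frac4\pi\left[2K_1+K_3-\frac53M_1^{(2)}-M_3^{(2)}\right]+3M_2^{(2)}+2M_4^{(2)},
\eeq
where $K_n=\int d\varphi\,\rho_2\,\varphi v u^n$. Substituting $\rho_2$ gives
\begin{align}
\frac32K_n={}&4P_n-4P_{n+2}-P_{n+4}+P_{n+6}-2Z_n+Z_{n+2}+Z_{n+4}\nonumber\\
&+6Q_n-7Q_{n+2}+\frac18Q_{n+4}+\frac78Q_{n+6}+\frac38(2\beta_n+\beta_{n+2}-3\beta_{n+4}).
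\end{align}
Here $P_n=\int d\varphi\,\varphi\Psi u^n$, $Q_n=\int d\varphi\,\varphi^2u^n$, and
\beq
Z_n=\int d\varphi\,\varphi v\Lambda u^n=\frac{\Lambda_n+\beta_n+2T_n}{n}.
\eeq
Let also $W_n=\int d\varphi\,\varphi^2u^{n+2}/v^2$. We use $(u^n)''=n^2u^n-n(n+1)u^{n+2}$ and $\Psi''=\varphi(2u^2/v^2-u^2)$, and integrate twice by parts:
\begin{align}
&n(n+1)Q_{n+2}=n^2Q_n-2B_n,\qquad Q_1=\frac{\pi^3}{8},\nonumber\\
&W_{n+2}=W_n-Q_{n+2},\qquad W_1=\frac{\pi^2}{2}-\frac{\pi^3}{8},\\
&n(n+1)P_{n+2}=n^2P_n+\frac{\pi^2}{4}-2X_n-2W_n+Q_{n+2}.\nonumber
\end{align}

Only $P_1$ remains. At frequency $2z/\pi$ the Fourier sine transform of $\Psi''$ is $(\pi/2)D'(z)$, with $D=z(2\cosh z+1)/\sinh z$. Hence the transform of $\Psi$ is $(\pi^3/8)(z-D')/z^2$. The transform of $\varphi u$ is $(\pi^2/4)\sinh z/\cosh^2z$. Parseval's formula gives
\beq
P_1=\frac{\pi^3}{8}\int_0^\infty dz\left[\frac{\sinh z}{z\cosh^2z}-\frac{2\cosh z+1}{z^2\cosh^2z}+\frac{2+\cosh z}{z\sinh z\cosh^2z}\right].
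\eeq
We sum the residues on the imaginary axis. The finite parts of the three terms are $4G/\pi$, $8G/\pi+14\zeta(3)/\pi^2$ and $-8G/\pi-4\ln2$, where $G$ is Catalan's constant. Thus
\beq
P_1=\frac{\pi^2G}{2}+\frac{7\pi}{4}\zeta(3)-\frac{\pi^3}{2}\ln2 .
\eeq
The recurrences then yield
\beq
\frac{3}{2\pi}(2K_1+K_3)=\frac{555}{128}\frac{P_1}{\pi}-\frac{967\pi^2}{2048}-\frac{34417\pi}{53760}+\frac{821}{105}\ln2+\frac{5557249}{2822400},
\eeq
and \eq{C2M} becomes
\begin{align}\label{C2}
C_2&=\frac{185}{32}\left(\pi G-\pi^2\ln2\right)+\frac{1295}{64}\zeta(3)-\frac{967\pi^2}{768}+\frac{9529\pi}{2880}-\frac{256}{45}\ln2+\frac{175537}{21600}\nonumber\\
&=3.559\,938\,5\dots
\end{align}

\subsubsection{Lamb Shift}

Now $C_2^L=-(96/\pi^2)\int dk\,\Pi_1\Pi_2/k^4$ \cite{es03}. Partial fractions in $k^2$ give $C_2^L=\frac32\int d\varphi\,\rho_2u^2\,(S-\frac34)$, that is,
\beq
C_2^L=\frac2\pi\left[2K_3+K_5-\frac53M_3^{(2)}-M_5^{(2)}\right]-\frac98M_2^{(2)}+\frac32M_4^{(2)}+M_6^{(2)} .
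\eeq
With the same recurrences we obtain
\begin{align}\label{C2L}
C_2^L&=\frac{293}{384}\left(\pi G-\pi^2\ln2\right)+\frac{2051}{768}\zeta(3)+\frac{755\pi^2}{2304}+\frac{90757\pi}{403200}-\frac{3776}{525}\ln2+\frac{9905579}{21168000}\nonumber\\
&=-0.390\,151\,740\,487\dots
\end{align}
Again all twelve decimals agree with Ref.~\cite{liu}. This also tests the integrals that enter \eq{C2}.

\subsection{Diagrams with Three-Loop Polarization}

We do not recalculate $C_3=(16/\pi^2)\int dk\,\Pi_3/k^2$. Liu \cite{liu} evaluated it with the exact three-loop spectral density \cite{oni} and obtained
\beq\label{C3}
C_3=1.654\,735 .
\eeq

\subsection{Diagrams with One-Loop Electron Factor and Second-Order Polarization in the External Photons}\label{ext}

The sets with two one-loop polarizations and with one two-loop polarization give
\beq
C_4=\frac{24}{\pi^2}\int d\varphi\,\rho_{11}\,g,\qquad C_5=\frac{16}{\pi^2}\int d\varphi\,\rho_2\,g,\qquad
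g(\lambda)=\int_0^\infty\frac{dk\,f(k)}{k^2+\lambda^2}.
\eeq
We integrate \eq{f0} term by term. The terms with $\theta$ follow from \eq{thetaR}. The terms with $\ln k^2$ follow from
\beq
\int_0^\infty\frac{dk\,\ln k^2}{k^2+\lambda^2}=\frac{\pi\ln\lambda}{\lambda},\qquad \int_0^\infty\frac{dk\,\ln k^2}{1-k^2}=-\frac{\pi^2}{2}.
\eeq
For the term with $\Phi$ put $Y(\lambda)=\int_0^\infty dk\,\lambda^2\Phi/[k(k^2+\lambda^2)]$. Integration by parts and \eq{Phi} give $Y(\infty)=\pi^2\ln2$ and
\beq
Y'=\lambda\int_0^\infty\frac{dk\,\Phi'}{k^2+\lambda^2}=\frac{2\pi\varphi}{\lambda^2v}-\frac{\pi\ln\lambda}{1+\lambda^2}-\frac{\pi^2}{2\lambda(1+\lambda^2)}.
\eeq
Therefore $\tilde Y\equiv Y(\infty)-Y(\lambda)$ is
\beq
\tilde Y=\pi\left[2\varphi\arctan e^{-\varphi}+2{\rm Ti}_2(e^{-\varphi})-\ln\lambda\arctan\frac1\lambda-{\rm Ti}_2\left(\frac1\lambda\right)\right]-\frac{\pi^2}{4}\ln\left(1+\frac{1}{\lambda^2}\right),
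\eeq
where ${\rm Ti}_2(z)={\rm Im}\,{\rm Li}_2(iz)$. The exact kernel is
\begin{align}\label{g}
g={}&\frac\pi\lambda\left\{-\frac12-\left[\frac{15}{8}+\frac{\lambda^2}{4}+\frac{1}{8(1+\lambda^2)}\right]\ln\lambda+\left[\frac{9+\lambda^2}{4}\,v+\frac{2}{\lambda^2v}\right]\varphi\right\}\nonumber\\
&+\pi^2\left[\frac{1}{16(1+\lambda^2)}+\frac{7-8\ln2}{4\lambda^2}\right]+\left(\frac18+\frac{2}{\lambda^2}\right)\tilde Y .
\end{align}

The function $\Gamma(u)=\lambda g/\pi$ varies slowly on $0\le u\le1$. We interpolate it at the seven points $u_j=\cos^2(\pi j/12)$ by the sum $\sum_j\Gamma_j{\cal T}_j(2u-1)$ of Chebyshev polynomials. The integrals $\tau_j=\int d\varphi\,\rho\,u\,{\cal T}_j(2u-1)$ are known exactly from \eq{moments}. All these numbers are in Table~\ref{tab1}.

\begin{table}[ht]
\caption{Values of the kernels at the nodes, their Chebyshev coefficients, and the integrals $\tau_j$ for the three spectral densities. The kernel $H$ is defined in Sec.~\ref{rad}.}\label{tab1}
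\begin{ruledtabular}
\begin{tabular}{crrrrr}
$j$&$u_j$&$\Gamma(u_j)$&$H(u_j)$&$\Gamma_j$&$H_j$\\ \hline
0&1&$-0.3001838$&0.7336872&$-0.4398151$&$0.8183902$\\
1&0.9330127&$-0.3132812$&0.7451641&$0.1584084$&$-0.0814593$\\
2&0.75&$-0.3529274$&0.7776478&$-0.0218349$&$-0.0060416$\\
3&0.5&$-0.4187302$&0.8234787&$0.0037072$&$0.0036083$\\
4&0.25&$-0.5042140$&0.8660736&$-0.0008459$&$-0.0010068$\\
5&0.0669873&$-0.5871458$&0.8866889&$0.0002926$&$0.0002501$\\
6&0&$-5/8$&$8/9$&$-0.0000960$&$-0.0000537$\\ \hline
$j$&$\tau_j^{(1)}$&$\tau_j^{(11)}$&$\tau_j^{(2)}$&&\\ \hline
0&$0.5890486$&$0.5385587$&$1.4670076$&&\\
1&$-0.055715$&$-0.538559$&$0.557684$&&\\
2&$-0.235288$&$0.028812$&$-0.246174$&&\\
3&$0.014113$&$0.244368$&$-0.272360$&&\\
4&$-0.025915$&$-0.049534$&$-0.214559$&&\\
5&$0.013827$&$0.072701$&$-0.101019$&&\\
6&$-0.009513$&$-0.048926$&$-0.079257$&&
\end{tabular}
\end{ruledtabular}
\end{table}

The density $\rho_1$ tests both the kernel and the interpolation. It gives $(8/\pi)\sum\Gamma_j\tau_j^{(1)}=-0.668\,913$, while the analytic two-loop coefficient is $-0.668\,915$ \cite{eks89,mpc}. At three loops we find
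\begin{align}
C_4&=\frac{12}{\pi}\sum_j\Gamma_j\tau_j^{(11)}=-1.229\,31(2),\label{C4}\\
C_5&=\frac{8}{\pi}\sum_j\Gamma_j\tau_j^{(2)}=-1.406\,54(2).\label{C5}
\end{align}
The uncertainty is the size of the last term in each sum. In the two-loop test the actual error is about equal to the last term.

The anomalous moment $f(0)=1/2$ contributes $18/35$ to $C_4$ and $(2/\pi)M_1^{(2)}=0.933\,926$ to $C_5$. According to \eq{twice}, the integrals of Ref.~\cite{es03} should then be
\beq\label{diag}
2\left(C_4-\frac{18}{35}\right)=-3.4872,\qquad 2\,(C_5-0.933\,926)=-4.6809 .
\eeq
These are the published numbers, to every quoted digit. So the factor of two and the omission of $f(0)$ account for the whole difference.

\subsection{Diagrams with Second-Order Polarization in the Radiative Photon}\label{rad}

A radiative photon of mass $\lambda$ contributes $h(\lambda)\,\alpha(Z\alpha)E_F/n^3$ to the splitting, where $h=-(4/\pi)\,{\cal G}(-\frac12,\lambda)$ by Eqs.~(\ref{skel}) and (\ref{mellin}). The sets with two one-loop insertions and with one two-loop insertion give
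\beq
C_7=\int d\varphi\,\rho_{11}\,h,\qquad C_8=\int d\varphi\,\rho_2\,h .
\eeq
At $s=-1/2$ the integrals over $y$ in \eq{G} are elementary. With $A=2\arcsin\sqrt x$,
\begin{align}\label{UV}
&{\cal G}\left(-\tfrac12,\lambda\right)=\int_0^1dx\left(\frac{U}{d^{1/2}}+\frac{V}{d^{3/2}}\right),\\
&U=\left(\frac{5}{32}+\frac x8\right)A+\left(\frac{15x}{8}-\frac{21}{16}\right)\sqrt{x\bar x},\nonumber\\
&V=\left(-\frac12+\frac{15x}{16}-\frac{9x^2}{32}+\frac{x^3}{8}\right)A+\left(1-\frac{29x}{24}+\frac{21x^2}{16}-\frac{13x^3}{24}\right)\sqrt{x\bar x}.\nonumber
\end{align}
At $\lambda=0$ this gives $h=\ln2-13/4$, which confirms the normalization of Sec.~\ref{factor}.

Put $H(u)=\lambda\,{\cal G}(-\frac12,\lambda)$. Near threshold we write $u^2d=(2-x)^2-v^2x^2$ and expand in $v^2$:
\begin{align}
\frac{H}{2\pi}={}&0.1167699+0.0134881\,v^2+0.0044797\,v^4+0.0021139\,v^6\nonumber\\
&+0.0011936\,v^8+0.0007520\,v^{10}+0.0005102\,v^{12}+\dots
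\end{align}
At large $\lambda$ the expansion begins with
\beq
H=\frac89-\frac{1751}{3150}u^2+\frac{17\pi}{48}u^3-\left(\frac{11}{32}\ln\frac8u+0.424425\right)u^4+\dots
\eeq
Its first two terms reproduce the heavy-loop expansion of the two-loop correction in Ref.~\cite{kl}. The values of $H$ in Table~\ref{tab1} come from these two series. We carried the second one through $u^{14}$ and extrapolated the small tails. At $u=1/2$ both give $0.823\,479$.

The test with $\rho_1$ gives $-(2/\pi)\sum H_j\tau_j^{(1)}=-0.310\,742\,1$. The known two-loop coefficient is $-0.310\,742\,043$ \cite{eks90,mpc,kl}. At three loops,
\begin{align}
C_7&=-\frac2\pi\sum_jH_j\tau_j^{(11)}=-0.309\,015(2),\label{C7}\\
C_8&=-\frac2\pi\sum_jH_j\tau_j^{(2)}=-0.735\,841(3).\label{C8}
\end{align}
The first result confirms $-0.309\,05(7)$ of Ref.~\cite{es03}. The second contradicts the published value $-0.1239(6)$.

This disagreement does not depend on the details of the quadrature. The density $\rho_2$ is positive, and $H$ varies only between 0.73 and 0.89. So $C_8$ is $-(2/\pi)M_1^{(2)}=-0.934$ times a mean value of $H$, and lies between $-0.84$ and $-0.68$. We have not identified the origin of the published value.

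\subsection{Diagrams with One-Loop Polarizations in the Radiative and in the External Photon}

The last set gives
\beq
C_6=\frac{16}{\pi^2}\int_0^\infty\frac{dk}{k^2}\,\Pi_1F,\qquad F(k)=\int d\varphi\,\rho_1f(k,\lambda).
\eeq
By \eq{limits}, $F(0)=119/36-\pi^2/3$, the polarization part of the two-loop anomalous moment. For $\lambda\ge2$ we have $d/w\ge4$, so $F$ is analytic in $k^2$ outside the cut $k^2\le-4$. We separate its logarithmic growth and write
\beq
F(k)=F(0)-\frac34\Pi_1(k)-k^2\int_0^\infty\frac{d\varphi\,r(\varphi)}{k^2+\lambda^2}.
\eeq
Then, with $S$ from \eq{S},
\beq\label{C6a}
C_6=\frac34\left(\frac{119}{36}-\frac{\pi^2}{3}\right)-\frac{18}{35}-\delta,\qquad \delta=\int d\varphi\,r\,S .
\eeq
The remainder $\delta$ is small. We determine it from exact moments of $r$, in the spirit of the reconstruction of polarization functions in Ref.~\cite{bb}. By \eq{mellin} these moments are
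\beq\label{rn}
r_n\equiv\int d\varphi\,r\,u^n=\int d\varphi\,\rho_1\left[2^n\,{\cal G}\left(-\frac n2,\lambda\right)-\frac34u^n\right].
\eeq

At large $\lambda$, \eq{G} gives
\beq\label{largel}
{\cal G}\to\lambda^{2s}\,\frac{3+s}{(1-s^2)(4-s^2)},
\eeq
which is the known Borel transform for the Bjorken sum rule \cite{bk}. By \eq{limits}, ${\cal G}(0,\lambda)=3/4+\int dx\,x^2/d$, and the last integral averages to $1/9$ with $\rho_1$. As $n\to0$, \eq{largel} contributes $-(n/8)M_n^{(1)}\to-1/12$ to \eq{rn}. Hence $r_0=1/9-1/12$.

The moment $r_1$ follows from the two-loop coefficient quoted in Sec.~\ref{rad}. At $s=-1,-2,-3$ the integrals over $y$ in \eq{G} are polynomials in $x$. For any polynomial $q(x)$,
\beq
\int_0^1dx\,\frac{x(2-x)\,q}{d^{j+1}}=\frac1j\left[\frac{q(0)}{\lambda^{2j}}+\int_0^1dx\,\frac{\bar xq'+(j-1)q}{d^j}\right].
\eeq
This reduces ${\cal G}$ to elementary integrals. For example,
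\beq
{\cal G}(-1,\lambda)=-\frac{4}{3\lambda^2}+\frac13\int_0^1dx\left(\frac{8x}{d^2}+\frac{x^3+2x-2}{d}\right).
\eeq
After averaging with $\rho_1$ we have
\begin{align}
&r_0=\frac1{36},\qquad r_1=\frac\pi2\,(0.310\,742\,043)-\frac{9\pi}{64},\qquad r_2=\frac{7\pi^2}{54}-\frac{496}{405},\nonumber\\
&r_4=\frac{6544}{567}-\frac{2513\pi^2}{2160},\qquad r_6=\frac{11483\pi^2}{2520}-\frac{10106}{225}.\label{rvals}
\end{align}

One more condition comes from $s=1$, where \eq{G} has the pole $(2\lambda^2/3+11/12)/(1-s)$. The moment $M_n^{(1)}$ has a pole with residue $2/3$ at $n=0$ and is regular at $n=-2$. So $r_n$ has the double pole $(11/36)/(n+2)^2$, and $r\simeq(11/36)\,\varphi u^2$ at large $\varphi$.

We therefore approximate
\beq\label{ansatz}
r=\frac{11}{36}\,\varphi vu^2+\sum_{j=1}^Nc_ju^{2j},
\eeq
and fix the $c_j$ by the first $N$ moments in \eq{rvals}. The moments of $u^{2j}$ and $\varphi vu^2$ are $B_{n+2j}$ and $\beta_{n+2}$. The integrals of $u^2,\dots,u^{10}$ with $S$ are 0.4888889, 0.3428571, 0.2783069, 0.2401635 and 0.2143065, and that of $\varphi vu^2$ is 0.2066345. For $N=2,3,4,5$ we find
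\beq
\delta=0.018\,714,\quad 0.018\,853,\quad 0.018\,801,\quad 0.018\,800 .
\eeq
As a check we set $N=4$ and leave the coefficient of $\varphi vu^2$ free. The five moments then give $0.313$ for it, close to $11/36=0.306$, and $\delta=0.018\,799$. We adopt $\delta=0.018\,80(2)$, so that
\beq\label{C6}
C_6=-0.521\,32(2).
\eeq
Without the first term in \eq{C6a} this would be $-0.533\,09(2)$, in agreement with $-0.5333(5)$ of Ref.~\cite{es03}. Thus only the anomalous moment is missing from the published value.

\section{Discussion of Results}

Table~\ref{tab2} collects the eight contributions to hyperfine splitting. Their sum is
\beq\label{total}
\delta E^{tot}_{HFS}=3.581\,14(7)\,\frac{\alpha^3(Z\alpha)}{\pi^2n^3}E_F ,
\eeq
with the uncertainties added linearly. For the ground state of muonium this is
\beq
\delta E^{tot}_{HFS}=4.59~\mbox{Hz},
\eeq
in place of $-1.74$~Hz.

\begin{table}[ht]
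\caption{Coefficients $C_i$. The last column is for the ground state of muonium. The value of $C_3$ is from Ref.~\cite{liu}.}\label{tab2}
\begin{ruledtabular}
\begin{tabular}{cllllr}
$i$&Radiative photon&External photons&Ref.~\cite{es03}&This work&Hz\\ \hline
1&none&$\Pi_1^3$&$\phantom{-}2.5683(4)$&$\phantom{-}2.568\,488\dots$&$3.29$\\
2&none&$\Pi_1\Pi_2$&$\phantom{-}3.5599(2)$&$\phantom{-}3.559\,938\dots$&$4.57$\\
3&none&$\Pi_3$&$\phantom{-}1.6479(5)$&$\phantom{-}1.654\,735$&$2.12$\\
4&bare&$\Pi_1^2$&$-3.4872(2)$&$-1.229\,31(2)$&$-1.58$\\
5&bare&$\Pi_2$&$-4.6809(1)$&$-1.406\,54(2)$&$-1.80$\\
6&$\Pi_1$&$\Pi_1$&$-0.5333(5)$&$-0.521\,32(2)$&$-0.67$\\
7&$\Pi_1^2$&bare&$-0.30905(7)$&$-0.309\,015(2)$&$-0.40$\\
8&$\Pi_2$&bare&$-0.1239(6)$&$-0.735\,841(3)$&$-0.94$\\ \hline
&Sum&&$-1.358(1)$&$\phantom{-}3.581\,14(7)$&$4.59$
\end{tabular}
\end{ruledtabular}
\end{table}

The coefficient changes by $+4.939$. Of this, $+4.084$ comes from the normalization of the electron factor in sets 4 and 5, and $+1.460$ from the anomalous moment in sets 4, 5 and 6. Set 8 contributes $-0.612$, and Liu's revision of set 3 contributes $+0.007$. If one prefers to count the anomalous moment terms separately, the remaining coefficient is $+2.121$. The change of sign therefore does not depend on that convention. The same corrections apply to the total in Ref.~\cite{es07}, which repeats the numbers of Ref.~\cite{es03}.

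The shift in muonium is 6.3~Hz. This is below the present estimate of 70~Hz for all uncalculated terms. It is comparable to the accuracy sought by the MuSEUM experiment, which aims to reduce the experimental uncertainty of 51~Hz by an order of magnitude \cite{e25}.

The Lamb shift involves a different electron factor and is not affected by these changes. For it, Eqs.~(\ref{C1L}) and (\ref{C2L}) replace two numerical entries of the complete three-loop result \cite{liu} by exact expressions.

Equation~(\ref{total}) is not the complete correction of order $\alpha^3(Z\alpha)E_F$. The diagrams with two or three radiative photons on the electron line are known only in part \cite{es04,es07}, and those with light-by-light scattering have not been calculated. For the Lamb shift these sets together are larger in magnitude than the eight considered here \cite{liu}, so they may well be important for hyperfine splitting too.

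\end{document}
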